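\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ch}{\mathrm{ch}_{C_n}}
\newcommand{\King}{\mathrm{King}}
\newcommand{\bt}{\boldsymbol{t}}

\begin{document}
\title[Generalized exponents of type $C$]{Generalized exponents of type $C$ from the Weyl character formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lecouvey and Lenart which expresses the generalized exponents of type $C_n$, and their multivariable refinement, as sums over King tableaux of weight zero. The difficult part of the known proofs is the branching rule from $\mathfrak{gl}_{2n}$ to $\mathfrak{sp}_{2n}$ outside the stable range. We obtain this rule by comparing the two Weyl character formulas one variable at a time, and then applying a single sign-reversing involution. No earlier symplectic branching rule is assumed.
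\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Kostant \cite{Ko}, the symmetric algebra of a complex simple Lie algebra $\mathfrak{g}$ is the tensor product of its subalgebra of invariants with a graded $\mathfrak{g}$-module $H(\mathfrak{g})$, the harmonic part. The graded multiplicity $K_{\lambda,0}(t)$ in $H(\mathfrak{g})$ of the irreducible module of highest weight $\lambda$ records the generalized exponents of this module. Hesselink \cite{He} identified it with what is now called the Lusztig $t$-analogue of the zero weight multiplicity. In type $A$, it is computed by the charge of Lascoux and Sch\"utzenberger \cite{LS}, or by a statistic on crystal graphs due to Lascoux, Leclerc and Thibon \cite{LLT}.

For $\mathfrak{g}=\mathfrak{sp}_{2n}$, Lecouvey and Lenart \cite{LL} proved that
\[
K_{\lambda,0}^{C_n}(t)=\sum_b t^{\ch(b)}\,,\qquad
\ch(b)=\sum_{i=1}^{2n-1}(2n-i)\left\lceil\frac{\varepsilon_i(b)}{2}\right\rceil,
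\]
where $b$ runs over certain distinguished tableaux of shape $\lambda$, in bijection with the King tableaux \cite{Ki} of weight zero. The formula comes from summing a branching rule from $\mathfrak{gl}_{2n}$ to $\mathfrak{sp}_{2n}$, and nearly all the work lies in that rule. In \cite{LL} it is derived from Kwon's spinor model for crystals of type $C_\infty$, his branching duality, and his lemma separating a spinor tableau into two semistandard tableaux \cite{Kw1,Kw2}. The outcome is then transported through the conjugation symmetry of the Littlewood--Richardson (LR) coefficients.

This approach was extended to the orthogonal types by Jang and Kwon \cite{JK}, and Frohmader \cite{Fr} reformulated the resulting rules and applied them to other symmetric pairs. A second route to the branching rule starts from Sundaram's theorem \cite{Su} and uses a bijection between the two models, established with hives by Kumar and Torres \cite{KT}; see also Azenhas \cite{Az}. Watanabe \cite{Wa} obtained a further branching rule from quantum symmetric pairs. Moreover, all the Lusztig $t$-analogues of type $C_n$ are now known to be one-dimensional sums \cite{CKL,GILL}. Those formulas involve a different statistic, the energy on Kirillov--Reshetikhin crystals.

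\bigskip

Our purpose is to prove the formula of \cite{LL} using only Kostant's theorem, the Weyl character formula, and textbook identities for Schur polynomials. The main observation is that, when the Weyl formulas for $\mathfrak{gl}_{2n}$ and $\mathfrak{sp}_{2n}$ are expanded with respect to the first variable, the same $2n$ denominators appear. An induction on $n$ then writes the restriction of a Schur polynomial as a sum of symplectic characters, with possibly non-dominant indices, over a set of flagged skew tableaux. One involution turns this sum into the branching rule, in exactly the form required. We need no symplectic crystal, duality theorem, insertion algorithm, or symmetry of LR coefficients.

To our knowledge, this derivation of the branching rule is new, but the other ingredients are not. Expansions of the Weyl formula in one variable are classical; Rajan and Shrivastava \cite{RaS} use them for other branching problems. The involution is the usual one from proofs of the LR rule, as in Remmel and Shimozono \cite{RemS}; see also \cite{St}, and \cite{ReiS} for a flagged LR rule. The reduction to branching coefficients, their summation, and the passage to King tableaux follow \cite{LL}. We include the proofs of all these steps.

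\bigskip

Section~\ref{sec:back} collects the background on characters and tableaux. The branching rule is proved in Section~\ref{sec:branch}. In Section~\ref{sec:exp} we deduce the theorem of Lecouvey and Lenart for all $n$ and $\lambda$, including its multivariable version (Theorems~\ref{thm:main} and~\ref{thm:king}), and we recover their stable formula as a limit.

\section{Generalized exponents and tableaux}\label{sec:back}

\subsection{Characters}

Write $\mathcal{P}_m$ for the set of partitions with at most $m$ parts, $|\nu|$ for the sum of the parts of $\nu$, and $\omega_i=(1^i)$. For $\nu\in\mathcal{P}_m$ and variables $Z=\{z_1,\ldots,z_m\}$, the Schur polynomials satisfy \cite[I.3 and I.5]{Ma}
\begin{gather}
s_\nu(Z)=\sum_{w\in S_m}w\left(\frac{z^\nu}{\prod_{i<j}(1-z_j/z_i)}\right),\label{weylA}\\
s_\nu(Z)=\sum_{\nu_1\ge\mu_1\ge\nu_2\ge\cdots\ge\mu_{m-1}\ge\nu_m}z_m^{|\nu|-|\mu|}\,s_\mu(z_1,\ldots,z_{m-1})\,,\label{interlace}\\
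\prod_{i\le j}\frac{1}{1-tz_iz_j}=\sum_{\mu\in\mathcal{P}_m}t^{|\mu|}s_{2\mu}(Z)\,.\label{littlewood}
\end{gather}

Let $X=\{x_1,x_1^{-1},\ldots,x_n,x_n^{-1}\}$. The Weyl group $W$ of type $C_n$ acts by permuting and inverting the $x_i$. For any $\alpha\in\mathbb{Z}^n$, dominant or not, set
\begin{equation}\label{weylC}
\chi_\alpha(X)=\sum_{w\in W}w\left(\frac{x^\alpha}{\prod_i(1-x_i^{-2})\prod_{i<j}(1-x_j/x_i)(1-x_j^{-1}/x_i)}\right).
\end{equation}
By the Weyl character formula, the $\chi_\lambda$ with $\lambda\in\mathcal{P}_n$ are the irreducible characters of $\mathfrak{sp}_{2n}$. In general, $\chi_\alpha$ is the quotient of $\sum_w\mathrm{sgn}(w)\,w(x^{\alpha+\rho})$ by the Weyl denominator, where $\rho=(n,\ldots,1)$. Hence
\begin{equation}\label{straighten}
\chi_{(\ldots,\,\alpha_{j+1}-1,\,\alpha_j+1,\,\ldots)}=-\chi_{(\ldots,\,\alpha_j,\,\alpha_{j+1},\,\ldots)}\,.
\end{equation}
For $\nu\in\mathcal{P}_{2n}$, the branching coefficients $c_\nu^\lambda$ are defined by
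\[
s_\nu(X)=\sum_{\lambda\in\mathcal{P}_n}c_\nu^\lambda\,\chi_\lambda(X)\,.
\]

\subsection{Generalized exponents}

The adjoint module of $\mathfrak{sp}_{2n}$ is $S^2\mathbb{C}^{2n}$, so the graded character of its symmetric algebra is \eqref{littlewood} evaluated at $Z=X$. The invariants are freely generated in degrees $2,4,\ldots,2n$. Kostant's theorem therefore gives
\begin{equation}\label{kostant}
\frac{K_{\lambda,0}^{C_n}(t)}{\prod_{j=1}^n(1-t^{2j})}=\sum_{\mu\in\mathcal{P}_{2n}}t^{|\mu|}\,c_{2\mu}^\lambda\,.
\end{equation}
Given variables $\bt=(t_1,\ldots,t_{2n})$ and $\mu=\sum_ia_i\omega_i$, put $\bt^\mu=\prod_it_i^{a_i}$. The multivariable generalized exponents are defined by\footnote{In the preprint of \cite{LL}, this definition is printed with an unrestricted sum of LR coefficients in place of $c_{2\mu}^\lambda$. The argument given there uses the branching coefficient, which is also what \eqref{kostant} requires.}
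\begin{equation}\label{multi}
\frac{K_{\lambda,0}^{C_n}(\bt)}{\prod_{j=1}^n(1-t_{2j})}=\sum_{\mu\in\mathcal{P}_{2n}}\bt^{\mu}\,c_{2\mu}^\lambda\,.
\end{equation}
They specialize to $K_{\lambda,0}^{C_n}(t)$ at $t_i=t^i$.

\subsection{The bracketing rule}\label{sec:bracket}

Let $b$ be an array of positive integers with weakly increasing rows. Its word is obtained by reading each row from right to left, starting with the top row. Write $N_i(b)$ for the number of letters $i$, and $\wt(b)=(N_1(b),N_2(b),\ldots)$.

Fix $i$, regard each $i$ in the word as an opening bracket and each $i+1$ as a closing one, and match the brackets. The unmatched ones form a word $(i+1)^p\,i^q$, and we set $\varepsilon_i(b)=p$ and $\varphi_i(b)=q$. Thus
\begin{equation}\label{epsphi}
\varepsilon_i(b)=\max_u\,\bigl(N_{i+1}(u)-N_i(u)\bigr)\,,\qquad
\varphi_i(b)-\varepsilon_i(b)=N_i(b)-N_{i+1}(b)\,,
\end{equation}
where $u$ runs over the prefixes of the word. We say that $b$ is \emph{lattice} if $\varepsilon_i(b)=0$ for all $i$.

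The \emph{$i$-string} of $b$ consists of the arrays obtained by replacing the unmatched letters with a word $(i+1)^{p'}i^{q'}$, where $p'+q'=p+q$. They all have the same matched pairs. If $b$ is a semistandard skew tableau, then so is each element of its $i$-string. Indeed, the vertically adjacent letters $i$, $i+1$ of two consecutive rows are read as $i^r(i+1)^r$ with no other bracket in between, so they are matched and do not change. Also, the unmatched letters of a row are consecutive, with entries at most $i$ to their left and at least $i+1$ to their right.

On semistandard tableaux of partition shape, this is the usual crystal structure of type $A$. The column reading used in \cite{LL} gives the same structure \cite[\S7.3]{HK}.

\begin{definition}
For $\lambda\in\mathcal{P}_n$, let $\King_n(\lambda)$ be the set of semistandard tableaux of shape $\lambda$ on $\{1,\ldots,2n\}$ whose entries in row $j$ are at least $2j-1$, for all $j$. Let $\King_n^0(\lambda)$ be the subset on which $N_{2j-1}=N_{2j}$ for all $j$.
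\end{definition}

Renaming $2j-1$ and $2j$ as $j$ and $\overline{\jmath}$, we recognize the King tableaux and those of weight zero.

\section{The branching rule via the Weyl character formula}\label{sec:branch}

In this section we prove the following form of the rule of Kwon, Lecouvey and Lenart.

\begin{theorem}\label{thm:branch}
For $\nu\in\mathcal{P}_{2n}$ and $\lambda\in\mathcal{P}_n$, the coefficient $c_\nu^\lambda$ is the number of $b\in\King_n(\lambda)$ such that, for $1\le i<2n$,
\begin{enumerate}
\item $\varepsilon_i(b)\le\nu_i-\nu_{i+1}$ if $i$ is even;
\item $\varepsilon_i(b)=\nu_i-\nu_{i+1}$ and $\varphi_i(b)=0$ if $i$ is odd.
\end{enumerate}
\end{theorem}

\subsection{Induction on the rank}

\begin{definition}
A \emph{completion} of $\nu\in\mathcal{P}_{2n}$ is a semistandard tableau $U$ on $\{1,\ldots,n\}$ of some skew shape $\delta/\nu$, with $\delta\in\mathcal{P}_{2n}$, such that for $j=1,\ldots,n$:
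\begin{enumerate}
\item[(a)] $\delta_{2j-1}=\delta_{2j}$;
\item[(b)] the letter $j$ does not occur above row $2j-1$.
\end{enumerate}
\end{definition}

Every completion has $\delta_1=\delta_2=\nu_1$. Otherwise, column $\delta_1$ of $U$ would have boxes in rows $1$ and $2$, and by (b) both would contain $1$. In particular, $\nu$ has finitely many completions.

\begin{proposition}\label{prop:key}
We have $s_\nu(X)=\sum_U\chi_{\wt(U)}(X)$, where $U$ runs over the completions of $\nu$.
\end{proposition}

\begin{proof}
We use induction on $n$, both sides being $1$ when $n=0$. For $x\in X$, put
\[
X_x=X\setminus\{x,x^{-1}\}\,,\qquad \Delta_x=\prod_{z\in X\setminus\{x\}}(1-z/x)\,.
\]
The factors with $i=1$ in the denominator of \eqref{weylA}, evaluated at $Z=X$, have product $\Delta_{x_1}$. The same is true in \eqref{weylC}. Grouping the terms of each formula according to the image $x$ of the first variable, we obtain
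\begin{align}
s_\nu(X)&=\sum_{x\in X}\frac{x^{\nu_1}}{\Delta_x}\,s_{(\nu_2,\ldots,\nu_{2n})}(X_x\cup\{x^{-1}\})\,,\label{expA}\\
\chi_{(k,\alpha)}(X)&=\sum_{x\in X}\frac{x^{k}}{\Delta_x}\,\chi_\alpha(X_x)\qquad(k\in\mathbb{Z},\ \alpha\in\mathbb{Z}^{n-1})\,.\label{expC}
\end{align}
Now remove the variable $x^{-1}$ in \eqref{expA} by means of \eqref{interlace}. The partitions $\mu\in\mathcal{P}_{2n-2}$ which occur are those for which $\widehat\mu/\nu$ is a horizontal strip, where $\widehat\mu=(\nu_1,\nu_1,\mu_1,\ldots,\mu_{2n-2})$. The resulting exponent of $x$ is $\nu_1-(|\nu|-\nu_1-|\mu|)=|\widehat\mu/\nu|$. By the induction hypothesis and \eqref{expC},
\[
s_\nu(X)=\sum_\mu\sum_{x\in X}\frac{x^{|\widehat\mu/\nu|}}{\Delta_x}\,s_\mu(X_x)
=\sum_\mu\sum_{U'}\chi_{(|\widehat\mu/\nu|,\,\wt(U'))}(X)\,,
\]
where $U'$ runs over the completions of $\mu$ in rank $n-1$.

Given $(\mu,U')$, fill $\widehat\mu/\nu$ with letters $1$, and adjoin $U'$ moved down two rows with its entries increased by one. The outer shape is a partition, because that of $U'$ has first part $\mu_1\le\nu_1$. We get a completion of $\nu$ of weight $(|\widehat\mu/\nu|,\wt(U'))$. Each completion of $\nu$ arises exactly once, since its first two rows end in column $\nu_1$ and contain only letters $1$.
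\end{proof}

\begin{remark}
The denominators in \eqref{expA} and \eqref{expC} agree because the projective space $\mathbb{P}^{2n-1}$ is homogeneous under both $GL_{2n}$ and $Sp_{2n}$. This classical fact also serves to restrict infinite-dimensional representations, see e.g.\ \cite{MS}.
\end{remark}

\subsection{The cancellation}

\begin{lemma}\label{lem:cancel}
The completions which are not lattice contribute zero to the sum in Proposition~{\rm\ref{prop:key}}.
\end{lemma}

\begin{proof}
Let $U$ be such a completion, and let $u$ be the shortest prefix of its word whose weight is not a partition. Call $j+1$ the last letter of $u$. The letters $j$ and $j+1$ which precede it are all matched with each other. So the unmatched letters $j$, $j+1$ of $U$ form a word $(j+1)^p\,j^q$ with $p\ge1$, which starts with the last letter of $u$. Replace this word with $(j+1)^{q+1}j^{p-1}$, and call the result $U^*$.

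The tableau $U^*$ lies in the $j$-string of $U$, so it is semistandard of the same shape. Only letters read after $u$ have changed. The last letter of $u$ lies in row $2j+1$ or below by (b), hence so do the new letters $j$ and $j+1$. Thus $U^*$ is a completion. It has the same prefix $u$ and the same matched pairs as $U$, so it is not lattice and $U^{**}=U$.

If there are $r$ matched pairs, then $(N_j,N_{j+1})$ changes from $(r+q,\,r+p)$ to $(r+p-1,\,r+q+1)$. By \eqref{straighten}, we have $\chi_{\wt(U^*)}=-\chi_{\wt(U)}$. So the sum in question equals its own negative.
\end{proof}

\begin{example}
Let $n=2$ and $\nu=(2,2,2,0)$. A completion consists of two boxes in the fourth row, filled with $11$, $12$, or $22$. Thus $s_\nu(X)=\chi_{(2,0)}+\chi_{(1,1)}+\chi_{(0,2)}$. The involution exchanges the last two fillings, which leaves $\chi_{(2,0)}$.
\end{example}

\subsection{Companion tableaux}

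It remains to record a completion by the rows in which its letters lie.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:branch}}]
The weight of a lattice tableau is a partition. So Proposition~\ref{prop:key} and Lemma~\ref{lem:cancel} show that $c_\nu^\lambda$ is the number of lattice completions of $\nu$ of weight $\lambda$.

A $2n\times n$ matrix $(m_{ij})$ of non-negative integers encodes two arrays with weakly increasing rows. The first one, $U$, has $m_{ij}$ letters $j$ in row $i$, placed to the right of the diagram of $\nu$. The second one, $b$, is left-justified and has $m_{ij}$ letters $i$ in row $j$. The row lengths of $b$ are given by $\wt(U)$, and row $i$ of $U$ ends in column $\delta_i=\nu_i+N_i(b)$.

The array $U$ is a semistandard skew tableau if and only if the letters $1,2,\ldots,n$ successively add horizontal strips to $\nu$, that is,
\[
\nu_{i+1}+\sum_{k\le j}m_{i+1,k}\ \le\ \nu_i+\sum_{k<j}m_{ik}\qquad(1\le i<2n,\ 1\le j\le n)\,.
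\]
The maximum in \eqref{epsphi} is attained just after reading the letters greater than $i$ in some row $j$ of $b$. So these inequalities say that
\begin{equation}\label{bound}
\varepsilon_i(b)\le\nu_i-\nu_{i+1}\qquad(1\le i<2n)\,.
\end{equation}
The same argument, with $U$ and $b$ exchanged and $\nu$ replaced by the empty partition, shows that $b$ is a semistandard tableau if and only if $U$ is lattice. Condition (b) says that $m_{ij}=0$ for $i<2j-1$, which is the King condition on $b$. Finally, by \eqref{epsphi},
\[
\delta_i-\delta_{i+1}=\bigl(\nu_i-\nu_{i+1}-\varepsilon_i(b)\bigr)+\varphi_i(b)\,.
\]
Under \eqref{bound} both terms on the right are non-negative, so (a) holds if and only if both vanish for all odd $i$. Hence $U\mapsto b$ is a bijection from the lattice completions of weight $\lambda$ to the tableaux in the theorem.
\end{proof}

\section{Type $C_n$ generalized exponents}\label{sec:exp}

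\subsection{The formula in terms of distinguished tableaux}

Call $b\in\King_n(\lambda)$ \emph{distinguished} if $\varphi_i(b)=0$ and $\varepsilon_i(b)$ is even for every odd $i$. Let $D_n(\lambda)$ be the set of these tableaux; it is denoted $\overline{D}^*_{2n}(\lambda)$ in \cite{LL}. Put
\[
\bt^{\,b}=\prod_{i=1}^{2n-1}t_{2n-i}^{\lceil\varepsilon_i(b)/2\rceil}\,,
\]
which becomes $t^{\ch(b)}$ at $t_i=t^i$.

\begin{theorem}\label{thm:main}
For all $n\ge1$ and $\lambda\in\mathcal{P}_n$, we have
\[
K_{\lambda,0}^{C_n}(\bt)=\sum_{b\in D_n(\lambda)}\bt^{\,b}\qquad\text{and}\qquad
K_{\lambda,0}^{C_n}(t)=\sum_{b\in D_n(\lambda)}t^{\ch(b)}\,.
\]
\end{theorem}

\begin{proof}
In \eqref{multi}, write $\mu=\sum_{i=0}^{2n-1}k_i\,\omega_{2n-i}$, so that $\bt^\mu=\prod_it_{2n-i}^{k_i}$. The $GL_{2n}$-module of highest weight $\nu=\sum_{i=1}^{2n-1}2k_i\,\omega_i$ is dual to that of highest weight $2\mu$, up to a power of the determinant. As $X$ is stable under inversion and has product $1$, we get $s_{2\mu}(X)=s_\nu(X)$.

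By Theorem~\ref{thm:branch}, $c_{2\mu}^\lambda$ thus counts the $b\in\King_n(\lambda)$ with $\varepsilon_i(b)\le2k_i$ for even $i>0$, and with $\varepsilon_i(b)=2k_i$ and $\varphi_i(b)=0$ for odd $i$. Such a tableau is distinguished. A given $b\in D_n(\lambda)$ is counted precisely when
\[
k_i=\varepsilon_i(b)/2\ \ (i\text{ odd})\,,\qquad k_i\ge\lceil\varepsilon_i(b)/2\rceil\ \ (i>0\text{ even})\,,\qquad k_0\ge0\,.
\]
Summing the geometric series in $k_0,k_2,\ldots,k_{2n-2}$, we find that $b$ contributes $\bt^{\,b}/\prod_{j=1}^n(1-t_{2j})$ to \eqref{multi}. This proves the first formula, and the second one is its specialization.
\end{proof}

\begin{example}
For $n=2$ and $\lambda=(3,1)$, the distinguished tableaux are
\[
\begin{matrix}3&4&4\\4\end{matrix}\ ,\qquad\quad
\begin{matrix}2&2&4\\4\end{matrix}\ ,\qquad\quad
\begin{matrix}2&2&3\\4\end{matrix}\ .
\]
Their vectors $(\varepsilon_1,\varepsilon_2,\varepsilon_3)$ are $(0,1,2)$, $(2,0,2)$, and $(2,1,0)$. Hence $K_{\lambda,0}^{C_2}(\bt)=t_1t_2+t_1t_3+t_2t_3$ and $K_{\lambda,0}^{C_2}(t)=t^3+t^4+t^5$.
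\end{example}

\subsection{The formula in terms of King tableaux}

For $T\in\King_n^0(\lambda)$, let $L(T)$ be obtained by changing all the unmatched letters $i$ into $i+1$, for every odd $i$. This is the lowest weight element attached to $T$ by the crystal operators of odd index.

\begin{theorem}\label{thm:king}
The map $L$ is a bijection from $\King_n^0(\lambda)$ to $D_n(\lambda)$. Consequently,
\[
K_{\lambda,0}^{C_n}(\bt)=\sum_{T\in\King_n^0(\lambda)}\bt^{\,L(T)}\qquad\text{and}\qquad
K_{\lambda,0}^{C_n}(t)=\sum_{T\in\King_n^0(\lambda)}t^{\ch(L(T))}\,.
\]
\end{theorem}

\begin{proof}
For odd $i$, the King condition does not distinguish $i$ from $i+1$, so $\King_n(\lambda)$ is a union of $i$-strings. Different odd indices involve disjoint pairs of letters. Thus $\King_n(\lambda)$ is a disjoint union of products of $n$ strings, one for each odd $i$. An element of such a product has weight zero when all its unmatched words have the form $(i+1)^p\,i^p$. It is distinguished when they all have the form $(i+1)^{2p}$. If the $n$ unmatched words have even lengths, the product contains exactly one element of each kind, and $L$ maps the first to the second. Otherwise it contains neither.
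\end{proof}

\subsection{The stable version}

Letting $n$ grow, we also recover the stable formula of \cite{LL}. Here, and only here, we use Sch\"utzenberger's evacuation, to match the conventions of that formula. It is an involution on the semistandard tableaux of shape $\lambda$ on $\{1,\ldots,2n\}$ which reverses the weight and exchanges $\varepsilon_i$ with $\varphi_{2n-i}$.

\begin{corollary}
As $n\to\infty$, the polynomial $K_{\lambda,0}^{C_n}(t)$ converges coefficientwise to $\sum_bt^{\sum_ii\lceil\varphi_i(b)/2\rceil}$. The sum is over the semistandard tableaux $b$ of shape $\lambda$ on $\mathbb{Z}_{>0}$ such that $\varepsilon_i(b)=0$ and $\varphi_i(b)$ is even for every odd $i$.
\end{corollary}

\begin{proof}
The case of the empty partition is clear, so let $\lambda$ have $\ell\ge1$ parts. Fix $d$ and take $2n\ge d+2\ell$. A tableau $b\in D_n(\lambda)$ contains no $1$, since $\varphi_1(b)=0$ and there is no $2$ below the first row. If its smallest entry is $i+1$, then $\varepsilon_i(b)>0$, so $\ch(b)\ge2n-i$. Hence the terms of degree at most $d$ in Theorem~\ref{thm:main} come from tableaux with all entries greater than $2n-d$, for which the King condition is automatic. Evacuation maps the distinguished tableaux of this kind bijectively to the tableaux in the statement with entries at most $d$, and it matches the two exponents. The remaining tableaux in the statement have a largest entry $i>d$. They satisfy $\varphi_i>0$, so they only contribute in degrees greater than $d$.
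\end{proof}

\end{document}
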